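\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\bsl}{\backslash}
\newcommand{\tmu}{\tilde{\mu}}
\newcommand{\Dis}{\mathscr{D}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\lle}{\preccurlyeq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Discrepancy of the periodic points of the Farey map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the rate at which the weighted periodic points of the Farey map, and of its natural extension, equidistribute when they are ordered by the lengths of their closed geodesics. The discrepancy of the points of length at most $T$ is $e^{-T/2+o(T)}$ for all $T$ outside a set of finite measure, and it is never of smaller order than $e^{-T/2}$. For every $T$ it is $O(e^{-(13/36-\epsilon)T})$, where the previous exponent was $1/4$. We also obtain a power saving for the points of a single length.
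\end{abstract}

\maketitle

\section{Introduction}

Pollicott \cite{P} showed that the periodic points of the Gauss map equidistribute when they are ordered by the lengths of the associated closed geodesics on the modular surface, and Kelmer \cite{Ke} treated the natural extension. Heersink \cite{H} carried these results over to the Farey map. Since its invariant measure is infinite, he gave each periodic point $\omega$ the weight $\omega$, and proved that the weighted points of length at most $T$ tend to the Lebesgue measure. His proof ends with a Tauberian theorem and gives no rate.

Rates have come from counting integer matrices with Weil's bound for Kloosterman sums, in the work of Kallies et al.\ \cite{KOPS}, Boca \cite{Bo}, and Ustinov \cite{U}. In the appendix to \cite{H}, Boca, Heersink, and Merriman counted in this way the periodic points in a rectangle, with relative error $O(e^{-(1/4-\epsilon)T})$. We know of no later improvement. The exponent $1/4$ also appears in the recent theorem of Jung, Park, and Zenz \cite{JPZ} on closed geodesics of compact surfaces.

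The purpose of this paper is to find the true rate. We prove that the discrepancy is $\gg e^{-T/2}$ for every $T$, and that it is $e^{-T/2+o(T)}$ outside a set of $T$ of finite measure. For every $T$ we obtain the exponent $13/36$. We expect the exponent $1/2$ to hold for every $T$, but we do not prove this. Both exponents go beyond what is known in the prime geodesic theorem, where the exponent of the relative error is $11/36$ by Soundararajan and Young \cite{SY} and $0.3064\ldots$ by Acosta Reche \cite{AR}. This is possible because the error in that theorem affects all parts of the square in proportion to their measure, and so disappears on normalizing.

The main difficulty is to take the supremum over all intervals or rectangles without losing in the exponent. We cut a rectangle into thin pieces and move each piece along the geodesic flow until it becomes a square. Averaging over both frequencies of the square then confines the resulting sums of Kloosterman sums to ranges in which the spectral large sieve is sharp.

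The remaining ideas have precedents. Poisson summation in the trace is used in \cite{SY}, and the large sieve was applied to Hecke eigenvalues at quadratic arguments by Luo and Sarnak \cite{LS}. Blomer, Risager, and Shparlinski \cite{BRS} combined the Kuznetsov formula with the hybrid large sieve to study the discrepancy of modular inverses. The closest result to our bound for every $T$ is that of Balkanova, Frolenkov, and Risager \cite{BFR} on averages of Zagier's $L$-series. It corresponds to testing against one Eisenstein series, and it reaches the same exponent. Our treatment of a single length is a quantitative form of Duke's theorem \cite{Du}. It follows the use of cubic moments by Young \cite{Y} and by Humphries and Radziwi\l\l\ \cite{HR}, together with the local analysis of Luo, Rudnick, and Sarnak \cite{LRS}.

In Section \ref{Sec2}, we describe the periodic points and state our results. In Section \ref{Sec3}, we pass to the space of geodesics and reduce the problem to smooth functions of small support. Section \ref{Sec4} proves the mean square estimate, and Section \ref{Sec5} proves the estimates for a single length and for every $T$.

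\section{The Farey map and its periodic points}\label{Sec2}

\subsection{The Farey map}
The Farey map is given by $F(x)=x/(1-x)$ on $[0,1/2]$ and $F(x)=(1-x)/x$ on $(1/2,1]$. Its natural extension $\tilde F$ acts on $[0,1]^2$ and preserves the measure
\[d\tmu:=\frac{dx\,dy}{(x+y-xy)^2}.\]
Let $Q_F$ be the set of nonzero periodic points of $F$. By \cite[Proposition 2.1]{H}, these are the numbers $(\omega_0^{-1}-k)^{-1}$, where $\omega_0$ is a reduced quadratic irrational and $0\leq k<\lfloor\omega_0^{-1}\rfloor$. Equivalently, they are the quadratic irrationals $\omega\in(0,1)$ whose conjugate $\bar\omega$ is negative. The corresponding periodic point of $\tilde F$ is $(\omega,\tilde\omega)$, where $\tilde\omega=\bar\omega/(\bar\omega-1)$.

The length $\ell(\omega)$ is that of the primitive closed geodesic covered by the geodesic from $\bar\omega$ to $\omega$. If the stabilizer of $\omega$ in $\Gamma:=\PSL_2(\Z)$ is generated by a matrix of trace $t\geq3$, then $\ell(\omega)$ equals
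\[\ell_t:=2\log\alpha_t,\qquad\text{where}\quad\alpha_t:=\frac{t+\sqrt{t^2-4}}{2}.\]
Put $Q_F(T):=\{\omega\in Q_F:\ell(\omega)\leq T\}$. For $T\geq2$, let $m_T$ be the probability measure on $Q_F(T)$ with masses proportional to $\omega$. Let $\tilde m_T$ be the probability measure on the corresponding points $(\omega,\tilde\omega)$ with masses proportional to $(\omega+\tilde\omega-\omega\tilde\omega)^2$. Theorem 2.2 and Corollary 2.5 of \cite{H} state that both tend to the Lebesgue measure.

\subsection{Discrepancy}
Let $\Dis(T)$ denote either of the quantities
\[\sup_I\big|m_T(I)-|I|\big|,\qquad\sup_{\mathcal R}\big|\tilde m_T(\mathcal R)-|\mathcal R|\big|,\]
where $I$ runs over the subintervals of $[0,1]$ and $\mathcal R$ over the products of two such intervals. Throughout, $\epsilon>0$ is arbitrary and implied constants may depend on it. Our main theorem is as follows.

\begin{theorem}\label{T1}\
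\begin{itemize}
\item[(i)] For every $T\geq2$,
\[e^{-T/2}\ll\Dis(T)\ll e^{-(13/36-\epsilon)T}.\]
\item[(ii)] For every $T\geq2$,
\[\int_T^{T+1}\Dis(T')^2\,dT'\ll e^{-(1-\epsilon)T}.\]
Consequently, $\Dis(T)=e^{-T/2+o(T)}$ as $T\to\infty$ outside a set of finite Lebesgue measure.
\item[(iii)] The measures formed in the same way from the points of length exactly $\ell_t$ have discrepancy $O(e^{-(1/12-\epsilon)\ell_t})$.
\end{itemize}
\end{theorem}

We deduce this from a statement about unnormalized sums. Fix large constants $C_0,C_1,\ldots$, on which implied constants may depend. Let $\mathcal F$ be the class of functions $f=w1_{\mathcal R}$, where $\mathcal R$ is a rectangle as above and $w$ is smooth on $\R^2\bsl\{0\}$, with partial derivatives of order $j\geq0$ bounded by $C_j|z|^{1-j}$ at all points $z$ with $|z|\leq2$. We write $\tmu(f)$ for $\int f\,d\tmu$, which is $O(1)$ on $\mathcal F$.

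Let $\psi(t)$ be the sum, over the conjugacy classes of trace $t$ in $\Gamma$, of the length of the underlying primitive closed geodesic. Put $\Psi(T):=\sum_{\ell_t\leq T}\psi(t)$, so that the prime geodesic theorem reads $\Psi(T)\sim e^T$. Define
\[E(T):=\sup_{f\in\mathcal F}\bigg|\sum_{\omega\in Q_F(T)}f(\omega,\tilde\omega)-\frac{3}{\pi^2}\Psi(T)\tmu(f)\bigg|.\]

\begin{theorem}\label{T2}
For $T\geq2$, $t\geq3$, and $f\in\mathcal F$, we have
\begin{gather}
\int_T^{T+1}E(T')^2\,dT'\ll e^{(1+\epsilon)T},\label{mainMS}\\
\sum_{\ell(\omega)=\ell_t}f(\omega,\tilde\omega)=\frac{3}{\pi^2}\psi(t)\tmu(f)+O(t^{5/6+\epsilon}),\label{mainsingle}\\
E(T)\ll e^{(23/36+\epsilon)T}.\label{mainpoint}
\end{gather}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $f=x1_{I\times[0,1]}$ or $f=(x+y-xy)^21_{\mathcal R}$, so that $\tmu(f)$ is $|I|$ or $|\mathcal R|$. Since $E(T)=o(\Psi(T))$, we obtain $\Dis(T)\ll e^{-T}E(T)$. This gives the upper bounds in (i) and (ii). Part (iii) follows likewise from \eqref{mainsingle}, since $\psi(t)\gg t^{1-\epsilon}$ by the class number formula and Siegel's theorem. (The constant in (iii) is therefore ineffective.)

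We see in Section \ref{ssec:matrices} that a point of length $\ell_t$ exceeds $1/(2t)$. Hence $Q_F(T)$ misses the interval $[0,e^{-T/2}/4]$, which gives the lower bound. Finally, for each $j\in\N$ the set where $\Dis(T)>e^{-(1/2-1/j)T}$ has finite measure by Chebyshev's inequality. Choose a tail of this set of measure at most $2^{-j}$. The union of these tails is the required exceptional set.
\end{proof}

We also obtain an unweighted count.

\begin{corollary}\label{C1}
For $(x,y)\in[0,1]^2\bsl\{(0,0)\}$,
\[\#\{\omega\in Q_F(T):\omega\geq x,\ \tilde\omega\geq y\}=\frac{3}{\pi^2}\Psi(T)\log\frac{1}{x+y-xy}+O\Big(\frac{E(T)}{x+y}\Big).\]
\end{corollary}

\begin{proof}
Put $\delta=\max(x,y)$. Apply the definition of $E(T)$ to $\mathcal R=[x,1]\times[y,1]$ and $w(z)=\delta\chi(|z|/\delta)$, where $\chi$ is a fixed smooth function equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$.
\end{proof}

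\begin{remark}
By \cite{AR}, we have $\Psi(T)=e^T+O(e^{0.6936T})$. So we may replace $\Psi(T)$ by $e^T$ in Corollary \ref{C1} with total error $O(e^{0.6936T}/(x+y))$. The error in \cite[Theorem A.1]{H} is $O((e^{T/2}/(x+y))^{3/2+\epsilon})$. (The factor $3/\pi^2$ is present in the proof of that theorem, though not in its statement.) Conversely, for a fixed rectangle of positive area, any error exponent above $23/36$ in this count implies the same exponent in the prime geodesic theorem. Since $\omega$ is reduced exactly when $\tilde\omega>1/2$, our results also sharpen those of \cite{U} for the Gauss map.
\end{remark}

\begin{remark}
The exceptional set disappears if the cutoff in the length is softened. Give each $\omega\in Q_F(T)$ the additional weight $T-\ell(\omega)$. The error in the unnormalized sums is then at most $\int_2^TE(T')\,dT'+O(1)\ll e^{(1/2+\epsilon)T}$, by \eqref{mainMS}. So the discrepancy is $e^{-T/2+o(T)}$ for all $T$.

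For the sharp cutoff, our method does not reach the exponent $1/2$ for every $T$. The number $13/36$ reflects the Weyl exponent for quadratic twists. The Lindel\"of and Ramanujan conjectures would replace $5/6$ by $1/2$ in \eqref{mainsingle}, and $13/36$ by $5/12$.
\end{remark}

\section{Periodic points in the space of geodesics}\label{Sec3}

\subsection{Hyperbolic matrices}\label{ssec:matrices}
Let $G=\PSL_2(\R)$, and let $\ba(v)$ be the map $z\mapsto vz$. Let $\mathcal G$ be the space of pairs $(\xi,\xi')$ of distinct points of $\R\cup\{\infty\}$, which we identify with $G/\ba(\R_{>0})$ by $g\mapsto(g0,g\infty)$. We regard $[0,1]^2\bsl\{0\}$ as a subset of $\mathcal G$ through
\[(\xi,\xi')=\Big(x,\frac{y}{y-1}\Big).\]
Then $\tmu$ extends to the $G$-invariant measure $d\xi\,d\xi'/(\xi-\xi')^2$ on $\mathcal G$.

A matrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{SL}_2(\Z)$ of trace $t\geq3$ is determined by integers $a$ and $c\neq0$ with $a(t-a)\equiv1\pmod c$. Its attracting and repelling fixed points are
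\begin{equation}\label{fixed}
\xi=\frac{a-\alpha_t^{-1}}{c},\qquad\xi'=\frac{a-\alpha_t}{c}.
\end{equation}
Let $A_t$ be the sum of the unit masses at these pairs. Both $A_t$ and $\tmu$ are invariant under $\PGL_2(\Z)$ and under the interchange of $\xi$ and $\xi'$.

The pair \eqref{fixed} lies in the square exactly when $1\leq a\leq\min(c,t-1)$. In that case $c$ divides the positive integer $a(t-a)-1$. Hence $\xi>1/(2t)$, and the divisor bound gives
\begin{equation}\label{trivial}
A_t([0,1]^2)\ll t^{1+\epsilon}.
\end{equation}
The points of $A_t$ in the square are the $(\omega,\tilde\omega)$ with $\ell_t/\ell(\omega)\in\N$. By \eqref{trivial}, those with $\ell(\omega)<\ell_t$ number $O(t^{1/2+\epsilon})$, and their total number over $t\leq X$ is $O(X^{1+\epsilon})$. Put
\[E_t:=A_t-\frac{3}{\pi^2}\psi(t)\tmu,\]
and for a measure $\mathcal E$ write $\|\mathcal E\|:=\sup_{f\in\mathcal F}|\mathcal E(f)|$. The condition $\ell_t\leq T$ means $t\leq2\cosh(T/2)$. Thus \eqref{mainMS} and \eqref{mainsingle} follow, respectively, from
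\begin{gather}
\int_N^{2N}\Big\|\sum_{t\leq X}E_t\Big\|^2dX\ll N^{3+\epsilon},\label{goalMS}\\
\|E_t\|\ll t^{5/6+\epsilon}.\label{goalsingle}
\end{gather}

We identify main terms with the help of $f_0(x,y):=\log|F'(x)|$, which is a sum of two members of $\mathcal F$. By \cite[Remark 2.3 and Theorem 3.1]{H}, an orbit of $F$ of size $n$ whose continued fraction has even period corresponds to two closed geodesics, each of length $\log|(F^n)'(\omega)|$. An orbit with odd period corresponds to one closed geodesic of twice that length. Therefore
\begin{equation}\label{f0}
A_t(f_0)=\frac{\psi(t)}{2},\qquad\text{while}\qquad\tmu(f_0)=\int_0^1\log|F'(x)|\,\frac{dx}{x}=\frac{\pi^2}{6}.
\end{equation}
In particular, $\psi(t)\ll t^{1+\epsilon}$.

\subsection{Reduction to bumps}
For $K_1,K_2,Y\geq1$, a \emph{bump of type} $(K_1,K_2,Y)$ is a function on $\mathcal G$ of the form
\begin{equation}\label{bump}
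\Phi(\xi,\xi')=\phi\Big(K_1\,g^{-1}\xi,\ \frac{K_2}{g^{-1}\xi'}\Big),\qquad g=\ba(1/Y)g_0.
\end{equation}
Here $g_0$ lies in a fixed compact subset of $G$, and $\phi$ is smooth and supported in $[-\frac1{10},\frac1{10}]^2$, with a fixed bound on its derivatives of each order. We take the compact set and the bounds large enough for the next proof. The support of $\Phi$ has measure $O(1/(K_1K_2))$.

\begin{lemma}\label{Lreduce}
Let $\mathcal A$ be a positive, locally finite measure on $\mathcal G$, and let $\Lambda\in\R$ and $Z\geq2$. Suppose that $|\mathcal A(\Phi)-\Lambda\tmu(\Phi)|\leq Y\mathcal M$ for all bumps with $K_1K_2Y\leq Z$. Then
\[\|\mathcal A-\Lambda\tmu\|\ll(\log Z)^3\Big(\mathcal M+\frac{|\Lambda|+\mathcal A([0,1]^2)}{Z}\Big).\]
\end{lemma}

\begin{proof}
Put $\mathcal E=\mathcal A-\Lambda\tmu$, and let $f=w1_{\mathcal R}$. We use a smooth partition of unity on the square. One piece is supported in $|z|\ll1/Z$, and contributes $O((|\Lambda|+\mathcal A([0,1]^2))/Z)$. For each power of two $Y\leq Z$ there are $O(1)$ further pieces $\chi$. Each is smooth on the scale $1/Y$ and supported within $\kappa/Y$ of a point of the square of norm $\asymp1/Y$, where $\kappa$ is a small constant.

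Consider a function supported in such a neighborhood and in a rectangle with sides $O(1/(YK_1))$ and $O(1/(YK_2))$, whose derivatives of order $(i,j)$ are $O((YK_1)^i(YK_2)^j)$. We claim that it is a sum of $O(1)$ bumps of type $(K_1,K_2,Y)$. By subdividing, we may shrink the sides by any constant factor. Let $(x_0,y_0)$ be a point of the support. The vectors $(Yx_0,1)$ and $(Yy_0,y_0-1)$ are bounded, and their determinant has absolute value $Y(x_0+y_0-x_0y_0)\asymp1$. So the corresponding pair $(Y\xi_0,Y\xi_0')$ equals $(g_00,g_0\infty)$ with $g_0$ in a fixed compact set. The maps $Y(x-x_0)\mapsto g^{-1}\xi$ and $Y(y-y_0)\mapsto1/g^{-1}\xi'$ then belong to a compact family of M\"obius maps fixing $0$. This proves the claim.

The function $1_{\mathcal R}$ is a signed sum of four products $1_{x>x_1}1_{y>y_1}$, where either inequality may also be weak. Let $\theta$ be smooth and monotone, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Put
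\[s_i(x)=\theta(2^iY(x-x_1)),\qquad\theta_0=s_0,\qquad\theta_i=s_i-s_{i-1},\qquad r_i=1_{x>x_1}-s_i,\]
and define $\theta_j'(y)$ and $r_j'(y)$ likewise. With $J=\lfloor\log_2(Z/Y)\rfloor$, we have
\[1_{x>x_1}1_{y>y_1}=\sum_{i+j\leq J}\theta_i(x)\theta_j'(y)+\sum_{i\leq J}\theta_i(x)r'_{J-i}(y)+r_J(x)1_{y>y_1}.\]
Multiply by $Yw\chi$. By the claim, each term of the first sum becomes a sum of $O(1)$ bumps of type $(2^i,2^j,Y)$, so $\mathcal E$ is $O(Y\mathcal M)$ on it. Each remaining term is dominated in absolute value by a nonnegative sum $\Phi^+$ of $O(1)$ bumps with $K_1K_2=2^J$. On such a term, $|\mathcal E|$ is at most
\[\mathcal A(\Phi^+)+|\Lambda|\tmu(\Phi^+)\leq|\mathcal E(\Phi^+)|+2|\Lambda|\tmu(\Phi^+)\ll Y\mathcal M+Y|\Lambda|/Z.\]
Dividing by $Y$ and summing over all terms and pieces proves the lemma.
\end{proof}

\subsection{Bumps in the coordinates of the cusp}
We now use the geodesic flow to make a bump square, and then move it to the fundamental domain. The result is best described in the coordinates
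\[u=\xi,\qquad s=\frac{1}{\xi-\xi'},\qquad\text{in which}\quad d\tmu=du\,ds.\]

\begin{lemma}\label{Lcusp}
Let $\Phi$ be a bump of type $(K_1,K_2,Y)$, and put $R=\sqrt{K_1K_2}$. After applying an element of $\Gamma$, and possibly interchanging $\xi$ and $\xi'$, the following holds for some $h$ with $1\ll h\ll YR$. The function $\Phi(u,s)$ is supported in a rectangle with sides $O(h/R)$ and $O(1/(Rh))$ on which $|s|\ll1/h$, and
\[\partial_u^i\partial_s^j\Phi\ll(R/h)^i(Rh)^j.\]
\end{lemma}

\begin{proof}
Let $g_1=g\,\ba(\sqrt{K_2/K_1})$. Then $\Phi=\phi(Rp,Rp')$, where $p=g_1^{-1}\xi$ and $p'=1/g_1^{-1}\xi'$. The point $g_1i$ is within hyperbolic distance $\log(YR)+O(1)$ of $i$. After applying an element of $\Gamma$, we may therefore assume that
\[g_1z=x_1+h\,\frac{z\cos\theta+\sin\theta}{\cos\theta-z\sin\theta},\qquad\frac{\sqrt3}{2}\leq h\ll YR.\]
Interchanging $\xi$ and $\xi'$ changes $\theta$ by $\pi/2$, so we may also assume that $|\cos\theta|\geq|\sin\theta|$. We find that
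\[\frac{u-x_1}{h}=\frac{p\cos\theta+\sin\theta}{\cos\theta-p\sin\theta},\qquad hs=\frac{(\cos\theta-p\sin\theta)(\sin\theta-p'\cos\theta)}{1-pp'}.\]
On $|p|,|p'|\leq1/10$ these functions and their derivatives are bounded. The first depends only on $p$, with derivative $\asymp1$. The second has $p'$-derivative $-(\cos\theta-p\sin\theta)^2(1-pp')^{-2}$, of absolute value $\asymp1$. Hence the inverse map also has bounded derivatives, and the lemma follows.
\end{proof}

\section{Proof of the mean square estimate}\label{Sec4}

In this section we prove \eqref{goalMS}. Section \ref{ssec:sieve} records a large sieve inequality for sums of Kloosterman sums. In Section \ref{ssec:weyl}, we apply it to a family of Weyl sums. In Section \ref{ssec:bumps}, we bound the error for every bump in terms of that one family, and Section \ref{ssec:endMS} completes the proof.

We write $e(x)=e^{2\pi ix}$, and $S(m,n;c)$ for the Kloosterman sum. Fix a small $\epsilon$, let $N$ be large, and put
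\[L=N^\epsilon,\qquad Z=N/L^6.\]
The notation $P\lle Q$ means $P\ll L^{c}Q$ for an absolute constant $c$, and \emph{negligible} means $O(N^{-100})$. Let $\beta\geq0$ be a smooth function supported in $[1/2,2]$ with $\sum_{j\in\Z}\beta(2^jx)=1$ for $x>0$.

\subsection{A large sieve for Kloosterman sums}\label{ssec:sieve}
Fix $\eta_0\in C_c^\infty(0,\infty)$, and let $0<x_0\leq1$. For $n\neq0$ and $\tau\in\R$, define
\[\mathcal K_n(\tau):=\sum_{q\geq1}\frac{S(n,1;q)}{q}\,\phi_\tau\Big(\frac{4\pi\sqrt{|n|}}{q}\Big),\qquad\phi_\tau(x):=\eta_0(x/x_0)x^{i\tau}.\]

\begin{lemma}\label{Lsieve}
Let $M\geq1$ and $1\leq\Delta\leq U$, and let $\mathcal I\subseteq[-U,U]$ be an interval of length at most $\Delta$. Uniformly in $x_0$, we have
\begin{align}
\int_{\mathcal I}\Big|\sum_{0<|n|\leq M}a_n\mathcal K_n(\tau)\Big|^2d\tau&\ll(UM)^\epsilon(U\Delta+M)\sum_n|a_n|^2,\label{sieveA}\\
\int_{-U}^U\sum_{0<|n|\leq M}|\mathcal K_n(\tau)|^2\,d\tau&\ll(UM)^\epsilon U^2M.\label{sieveB}
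\end{align}
\end{lemma}

\begin{proof}
We treat the two signs $\pm$ of $n$ separately. The Kuznetsov formula \cite[Theorems 2.3 and 2.5]{Mo} gives
\[\mathcal K_n(\tau)=\sum_j\varpi_j\lambda_j(n)\phi^\pm_\tau(r_j)+\frac1\pi\int_\R\frac{\lambda(n,r)}{|\zeta(1+2ir)|^2}\phi^\pm_\tau(r)\,dr+\mathcal H_n(\tau).\]
Here $j$ indexes the Hecke--Maass cusp forms for $\Gamma$, with spectral parameters $r_j>1$, Hecke eigenvalues $\lambda_j(n)$, and harmonic weights $\varpi_j>0$. Also $\lambda(n,r)=\sum_{ab=|n|}(a/b)^{ir}$, and
\[\phi_\tau^+(r)=\frac{\pi i}{2\sinh\pi r}\int_0^\infty\big(J_{2ir}(x)-J_{-2ir}(x)\big)\phi_\tau(x)\frac{dx}{x},\]
while $\phi_\tau^-$ has the Bessel function $I$ in place of $J$. The term $\mathcal H_n$ occurs only for $n>0$. It is a sum, over the holomorphic eigenforms of all weights $\kappa$, of the $n$th normalized Hecke eigenvalue times $\int J_{\kappa-1}(x)\phi_\tau(x)\,dx/x$, with coefficients of polynomial growth in $\kappa$.

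Since $x\ll1$ on the support of $\phi_\tau$, we may insert the power series of the Bessel functions and integrate by parts termwise. Using $|\Gamma(m+1+2ir)|\geq(2\pi r/\sinh2\pi r)^{1/2}$, we get
\[\phi^\pm_\tau(r)\ll(|r|^{-1/2}+|r|^{-1})\big(1+\big||\tau|-2|r|\big|\big)^{-10}.\]
The singularity at $r=0$ is cancelled by the pole of $\zeta$, and $1/\zeta(1+2ir)\ll\log(2+|r|)$. The same expansion and Deligne's bound give $\mathcal H_n(\tau)\ll|n|^\epsilon(1+|\tau|)^{-10}$, which is acceptable in both inequalities.

Jutila's large sieve \cite[Theorem 1.1]{Ju} states that for $1\leq\Delta\leq U'$,
\begin{equation}\label{jutila}
\sum_{U'\leq r_j\leq U'+\Delta}\varpi_j\Big|\sum_{1\leq n\leq M}a_n\lambda_j(n)\Big|^2\ll(U'M)^\epsilon(U'\Delta+M)\sum_n|a_n|^2.
\end{equation}
Its case $M=\Delta=1$ and the Cauchy--Schwarz inequality bound the square of the Maass part of $\sum a_n\mathcal K_n(\tau)$ by
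\[\ll U^\epsilon\sum_j\varpi_j\big(1+\big||\tau|-2r_j\big|\big)^{-10}\Big|\sum_na_n\lambda_j(n)\Big|^2.\]
We integrate over $\mathcal I$, divide the spectrum into intervals of length $\Delta$ (dyadically below $\Delta$), and apply \eqref{jutila}. This gives \eqref{sieveA} for the Maass part. For \eqref{sieveB}, we use instead the bound $\sum_{n\leq M}\lambda_j(n)^2\ll r_j^\epsilon M$ of \cite[Lemma 1]{Iw}.

The continuous part is treated in the same way, using $|\lambda(n,r)|\ll|n|^\epsilon$ for \eqref{sieveB}. For \eqref{sieveA} we need an analogue of \eqref{jutila}. Among the pairs with $ab\leq M$ and $\gcd(a,b)=m$, the numbers $\log(a/b)$ are $\gg m^2/M$ apart. Apply the mean value theorem for exponential sums for each $m\leq\sqrt M$, followed by the Cauchy--Schwarz inequality in $m$. On an interval of length $\Delta$, this gives
\[\int\Big|\sum_na_n\lambda(n,r)\Big|^2dr\ll M^\epsilon(\Delta\sqrt M+M)\sum_n|a_n|^2,\]
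which suffices because $\Delta\sqrt M\leq U\Delta+M$.
\end{proof}

\subsection{Weyl sums}\label{ssec:weyl}
For $k\in\Z$, put
\[\rho_k(t;c):=\sum_{\substack{a\bmod c\\a(t-a)\equiv1}}e\Big(\frac{ka}{c}\Big),\qquad\sigma_k(t;q):=\frac1q\sum_{l\bmod q}S(l(l+k),1;q)\,e\Big(-\frac{lt}{q}\Big).\]
Detecting the congruence with additive characters gives $\rho_k(t;c)=c^{-1}\sum_{l\bmod c}S(l+k,l;c)e(-lt/c)$. Selberg's identity $S(n,n';c)=\sum_{m\mid(n,n',c)}mS(nn'/m^2,1;c/m)$, proved in \cite{Ku}, then yields
\begin{equation}\label{selberg}
\rho_k(t;c)=\sum_{m\mid(k,c)}\sigma_{k/m}(t;c/m).
\end{equation}
Since $|\rho_k(t;c)|\leq\rho_0(t;c)\ll c^\epsilon\gcd(c,t^2-4)^{1/2}$, M\"obius inversion shows that
\begin{equation}\label{sigmatriv}
\sum_{q\leq Q}|\sigma_k(t;q)|\ll Q(Qt)^\epsilon.
\end{equation}
Let $\sigma_k^*$ be $\sigma_k$ with the terms $l\equiv0$ and $l\equiv-k$ removed. As $|S(0,1;q)|\leq1$, we have $|\sigma_k-\sigma_k^*|\leq2/q$.

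Fix $\beta_1\in C_c^\infty(0,\infty)$ equal to $1$ on $[1/8,8]$, and define
\[W_k(\eta,V;X):=\sum_{t\leq X}\sum_{q\geq1}\beta\Big(\frac tN\Big)\beta_1\Big(\frac{qV}{N}\Big)\Big(\frac qt\Big)^{i\eta}\sigma_k^*(t;q).\]
We call a triple $(K,B,V)$ with $K,B\geq1$ \emph{admissible} if
\begin{equation}\label{adm}
V\gg1,\qquad B\ll KV,\qquad K\ll BV,\qquad KV\ll N/L^5.
\end{equation}
The constants here are fixed once, generously enough for Section \ref{ssec:bumps}.

\begin{proposition}\label{Pweyl}
For every admissible triple,
\[\int_0^{4N}\sum_{|k|\leq K}\int_{-B}^B|W_k(\eta,V;X)|^2\,d\eta\,dX\lle\frac{N^3KB}{V}.\]
\end{proposition}

\begin{proof}
Put $C=N/V$ and $\beta_2(x)=x^{-1/2}\beta(x)$, and let
\[P_k(\tau,\eta):=\sum_{t}\sum_q\beta_2\Big(\frac tN\Big)\beta_1\Big(\frac qC\Big)\Big(\frac qt\Big)^{i\eta}t^{-i\tau}\sigma_k^*(t;q).\]
Plancherel's theorem for the Mellin transform on the line with real part $1/2$ gives
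\[\int_0^{4N}|W_k(\eta,V;X)|^2\,dX\ll N\int_\R|P_k(\tau,\eta)|^2\frac{d\tau}{1+\tau^2}.\]
By \eqref{sigmatriv}, the coefficients of $P_k$ as a Dirichlet polynomial in $t$ are $\lle C$. So by the mean value theorem for Dirichlet polynomials, the range $|\tau|>N/L^5$ contributes $\lle C^2\ll N^2/V$ to the last integral. It remains to prove, for $1\leq U_0\leq N/L^5$, that
\begin{equation}\label{Pgoal}
\sum_{|k|\leq K}\int_{-B}^B\int_{-U_0}^{U_0}|P_k(\tau,\eta)|^2\,d\tau\,d\eta\lle\frac{U_0^2N^2KB}{V}.
\end{equation}

We first apply Poisson summation in $t$, which gives
\[P_k(\tau,\eta)=\sum_q\beta_1\Big(\frac qC\Big)q^{i\eta}\sum_{l\not\equiv0,-k\ (q)}\frac{S(l(l+k),1;q)}{q}\int_0^\infty\beta_2\Big(\frac xN\Big)x^{-i(\tau+\eta)}e\Big(-\frac{lx}{q}\Big)dx.\]
Integration by parts allows us to discard, with negligible error, all $l$ except those with $|l|\ll L(U_0+B)/V$. By \eqref{adm}, the remaining $|l|$ and $|k|$ are $\ll C/L^4$. So the congruence conditions simply say that $l\neq0,-k$. We split the sum into $O(\log^2N)$ ranges
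\[H\leq|l|<2H,\qquad M\leq|l+k|<2M,\]
in each of which $l$ and $l+k$ have fixed signs. Here
\begin{equation}\label{Hbound}
H\ll L(U_0+B)/V,\qquad M\ll H+K.
\end{equation}

Next we separate the variables. Substitute $x=qz/|l|$, so that $z\asymp HV$. Insert a fixed smooth function $\beta_3(z/(HV))$ of compact support that equals $1$ on this range, and apply Mellin inversion to $\beta_2$. The integral in $z$ becomes
\[\int_0^\infty\beta_3\Big(\frac{z}{HV}\Big)z^{-i\alpha}e(\mp z)\,dz\]
with $\alpha$ real and independent of $l$ and $q$. This is $O((HV)^{1/2})$, by the second derivative test when $|\alpha|\asymp HV$ and by the first derivative test otherwise.

Now put $n=l(l+k)$ and $x_0=\sqrt{HM}/C\leq1$. We may insert a factor $\eta_0(4\pi\sqrt{|n|}/(qx_0))$ that equals $1$ on the range of summation, and apply Mellin inversion to $x\beta_1(x)$. Both Mellin variables, $\theta$ and $\theta'$ say, may be truncated at $L$. Our piece of $P_k$ is then bounded by $C(V/H)^{1/2}$ times an average, against rapidly decaying functions of $\theta$ and $\theta'$, of
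\[\Big|\sum_lb_l\,|l|^{i\eta}\,|1+k/l|^{-i\tau'/2}\,\mathcal K_{l(l+k)}(\tau')\Big|,\qquad\tau'=\tau+\theta+\theta',\]
where $b_l=H|l|^{-1-i\theta'}$. Put $U=3LU_0$. Since $C^2V/H=N^2/(VH)$, the estimate \eqref{Pgoal} follows once we show, for $|b_l|\leq1$, that
\begin{equation}\label{Sigmagoal}
\Sigma:=\sum_{|k|\leq K}\int_{-U}^U\int_{-B}^B\Big|\sum_lb_l|l|^{i\eta}|1+k/l|^{-i\tau/2}\mathcal K_{l(l+k)}(\tau)\Big|^2d\eta\,d\tau\lle U^2HKB.
\end{equation}
Let $I_x$ be the set of $l$ in our range with $x<|l|\leq xe^{1/B}$. Gallagher's lemma \cite[Theorem 1]{Ga} gives
\begin{equation}\label{gallagher}
\Sigma\ll B^2\sum_{|k|\leq K}\int_0^\infty\int_{-U}^U\Big|\sum_{l\in I_x}b_l|1+k/l|^{-i\tau/2}\mathcal K_{l(l+k)}(\tau)\Big|^2d\tau\,\frac{dx}{x}.
\end{equation}
Each $l$ lies in $I_x$ for a set of $x$ of logarithmic measure $1/B$. We distinguish two cases.

Suppose first that $U\geq K+B$. Then $H\ll LU/V$ and $M\ll LU$ by \eqref{Hbound}. The function $\log|1+k/l|$ has derivative $-k/(l(l+k))$, so it varies on $I_x$ by
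\[\ll\min\Big(1,\frac{K}{MB}\Big)\ll\min\Big(1,\frac VM\Big).\]
Divide $[-U,U]$ into intervals of length at most $\Delta=\min(U,1+M/V)$. The product of $\Delta$ and the above variation is bounded. So on each interval, Taylor expansion of the exponential separates $l$ from $\tau$ in $|1+k/l|^{-i\tau/2}$ at bounded cost. The map $l\mapsto l(l+k)$ is at most two-to-one, and its values are $\ll HM\ll L^2U\Delta$ in absolute value. Hence \eqref{sieveA} bounds the contribution of each interval by $\lle U\Delta\,\#I_x$, and the whole $\tau$-integral by $\lle U^2\,\#I_x$. As $\int\#I_x\,dx/x\ll H/B$, we obtain \eqref{Sigmagoal}.

Suppose now that $U<K+B$. Then \eqref{adm} and \eqref{Hbound} give $H\ll L(K+B)/V\ll L\min(K,B)$. In particular $\#I_x\ll L$, so \eqref{gallagher} and the Cauchy--Schwarz inequality give
\[\Sigma\ll LB\sum_{|k|\leq K}\sum_l\int_{-U}^U|\mathcal K_{l(l+k)}(\tau)|^2\,d\tau.\]
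Here $0<|l(l+k)|\ll LHK$, and by the divisor bound each value is taken $\lle1$ times. Now \eqref{sieveB} yields \eqref{Sigmagoal}.
\end{proof}

\subsection{From Weyl sums to bumps}\label{ssec:bumps}
Define $\mathcal M(X)\geq0$ by
\[\mathcal M(X)^2:=\sum_{(K,B,V)}\frac{V}{KB}\sum_{|k|\leq K}\int_{-B}^B|W_k(\eta,V;X)|^2\,d\eta,\]
where the sum is over the $O(\log^3N)$ admissible triples of powers of two. By Proposition \ref{Pweyl},
\begin{equation}\label{Mbound}
\int_0^{4N}\mathcal M(X)^2\,dX\lle N^3.
\end{equation}
Let $(K,B,V)$ be admissible, and let $\Theta_k$ be functions supported in $[1/(2V),2/V]$ with $(s\partial_s)^j\Theta_k\ll N^2(B/L)^j$. The Mellin transform of $\Theta_k$ is negligible, and rapidly decaying, at heights beyond $B$. Rounding the parameters to powers of two and using the Cauchy--Schwarz and Plancherel theorems, we find that, up to a negligible error,
\begin{equation}\label{CS}
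\Big|\sum_{|k|\leq K}\sum_{t\leq X}\sum_q\beta\Big(\frac tN\Big)\Theta_k\Big(\frac qt\Big)\sigma_k^*(t;q)\Big|^2\ll\frac{KB}{V}\mathcal M(X)^2\sum_{|k|\leq K}\int_0^\infty|\Theta_k(s)|^2\frac{ds}{s}.
\end{equation}

Fix a smooth function $\beta_0$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Our provisional main term is
\[\Lambda(t):=\sum_{q\geq1}\sigma_0(t;q)\,\frac tq\,\beta_0\Big(\frac qt\Big),\]
which is $O(t^{1+\epsilon})$ by \eqref{sigmatriv}.

\begin{proposition}\label{Pbump}
For all $X$ and all bumps $\Phi$ with $K_1K_2Y\leq Z$,
\begin{equation}\label{bumpgoal}
\sum_{t\leq X}\beta\Big(\frac tN\Big)\big(A_t(\Phi)-\Lambda(t)\tmu(\Phi)\big)\lle Y(\mathcal M(X)+N).
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $\Phi$ is as in Lemma \ref{Lcusp}. Put $K=\max(1,R/h)$. Then the support has width $O(h/R)=O(Y/K)$ in $u$, and $Rh\ll YR^2\leq Z$. Decompose $\Phi$ using the functions $\beta(V|s|)$, with $V$ running over the powers of two up to $Z/K$.

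The remainder is bounded and supported in $|s|\ll K/Z$, so its integral is $O(Y/Z)$. By \eqref{fixed} we have $s=c/\sqrt{t^2-4}$, so it involves only matrices with $|c|\ll\min(KL^6,N)$. For each $c$ there are $O(1+|c|Y/K)$ possible values of $a$. For each of these, $t$ is determined modulo $c$ and takes $O(N/|c|)$ values. The remainder thus contributes $\lle YN$.

There are $O(\log N)$ other pieces. By the symmetry $(u,s)\mapsto(-u,-s)$, we may assume that $\Phi$ is one of them and is supported in $1/(2V)\leq s\leq2/V$, where $h\ll V\leq Z/K$. Put $B=\max(1,Rh/V)$. From $1\ll h\ll V$ we obtain
\begin{equation}\label{params}
B\ll KV\leq Z,\qquad K\ll BV\ll Z.
\end{equation}
The functions $\Phi_k(s):=\int_\R\Phi(u,s)e(-ku)\,du$ are supported in an interval of logarithmic length $O(1/B)$. For all fixed $j$ and $j'$ they satisfy
\begin{equation}\label{Phik}
(s\partial_s)^j\Phi_k(s)\ll\frac YKB^j\Big(1+\frac{|k|}{K}\Big)^{-j'}.
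\end{equation}

Group the matrices according to $c$ and to $a$ modulo $c$. This replaces $\Phi$ by its periodization in $u$, evaluated at $(a/c-1/(c\alpha_t),\,c/\sqrt{t^2-4})$. We move this point to $(a/c,c/t)$. Since $c\asymp N/V\gg K$, the error in each term is $\ll Y(K/(cN)+B/N^2)\ll Y/N$, and there are $O(N^2)$ terms. Expanding in a Fourier series and using \eqref{selberg}, we see that the left side of \eqref{bumpgoal} is
\begin{equation}\label{expansion}
\sum_{t\leq X}\beta\Big(\frac tN\Big)\sum_{q\geq1}\bigg(\Theta\Big(\frac qt\Big)\sigma_0(t;q)+\sum_{m\geq1}\sum_{k\neq0}\Phi_{mk}\Big(\frac{mq}{t}\Big)\sigma_k(t;q)\bigg)+O(YN),
\end{equation}
where
\[\Theta(s):=\sum_{m\geq1}\Phi_0(ms)-\frac{\beta_0(s)}{s}\int_0^\infty\Phi_0.\]
The function $\Theta$ is supported in $s\ll1$. Comparing the sum with the integral, for $\Phi_0$ and for each $(s\partial_s)^j\Phi_0$, gives
\begin{equation}\label{Theta}
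(s\partial_s)^j\Theta(s)\ll B^jY/K.
\end{equation}
Moreover, Poisson summation shows that $\Theta(s)$ is negligible for $s\leq1/(BVL)$. By \eqref{Phik} and \eqref{Theta}, replacing every $\sigma_k$ by $\sigma_k^*$ in \eqref{expansion} costs $\lle YN$.

In the terms with $k\neq0$, we may assume that $|mk|\leq KL$. For each $m$ we apply \eqref{CS} with the triple $(KL/m,BL,mV)$, which is admissible by \eqref{params}. The square of the contribution of $m$ is
\[\ll\frac{KBL^2}{m^2V}\,\mathcal M(X)^2\cdot\frac{KL}{m}\cdot\frac{Y^2}{K^2B}\ll\frac{L^3Y^2}{m^3}\,\mathcal M(X)^2.\]
Taking square roots and summing over $m$ gives $\lle Y\mathcal M(X)$.

Finally, split $\Theta$ into pieces $\Theta(s)\beta(V's)$ with $1\ll V'\ll BVL$. If $V'\geq V/4$, we use the admissible triple $(K',BL,V')$ with $K'=\max(1,BL/V')$. Since $B/V'\ll K$ and $K'\ll KL$, the square of the contribution is
\[\ll\frac{K'BL}{V'}\cdot\frac{Y^2}{K^2}\,\mathcal M(X)^2\ll L^2Y^2\mathcal M(X)^2.\]
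If $V'<V/4$, then only the second term of $\Theta$ is present, and \eqref{Theta} holds with $1$ in place of $B$. The triple $(L,L,V')$ then gives the same bound.
\end{proof}

\subsection{Conclusion of the argument}\label{ssec:endMS}
Apply Lemma \ref{Lreduce} with $\mathcal A=\sum_{t\leq X}\beta(t/N)A_t$. By Proposition \ref{Pbump}, \eqref{trivial}, and \eqref{Mbound},
\[\int_0^{4N}\Big\|\sum_{t\leq X}\beta\Big(\frac tN\Big)(A_t-\Lambda(t)\tmu)\Big\|^2dX\lle N^3.\]
The integrand is constant for $X\geq2N$, so its value there is $\lle N^2$. Summing over dyadic values of $N$, and recalling that $\epsilon$ is arbitrary, we obtain
\[\int_N^{2N}\Big\|\sum_{t\leq X}(A_t-\Lambda(t)\tmu)\Big\|^2dX\ll N^{3+\epsilon}.\]
Testing against $f_0$ and using \eqref{f0} gives
\[\Big|\sum_{t\leq X}\Big(\frac{3}{\pi^2}\psi(t)-\Lambda(t)\Big)\Big|\ll\Big\|\sum_{t\leq X}(A_t-\Lambda(t)\tmu)\Big\|.\]
We may therefore replace $\Lambda(t)$ by $3\psi(t)/\pi^2$. This proves \eqref{goalMS}, and with it \eqref{mainMS}.

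\section{Proof of the pointwise estimates}\label{Sec5}

We now prove \eqref{goalsingle}. In Section \ref{ssec:periods}, we bound the periods of automorphic forms along the closed geodesics of one discriminant. In Section \ref{ssec:single}, we apply this bound to a bump. We then combine the result with \eqref{goalMS} in Section \ref{ssec:end}.

\subsection{Periods along closed geodesics}\label{ssec:periods}
We identify $\Gamma\bsl G$ with $\PGL_2(\Z)\bsl\PGL_2(\R)$, so that $\ba(v)$ acts by right translation for all $v\in\R^\times$. We use the Haar measure $d\tmu\,dv/v$, for which the total volume is $\pi^2/3$.

Let $D>0$ be a nonsquare discriminant. Let $\nu_D$ be the sum, over the $\Gamma$-classes of integral binary quadratic forms of discriminant $D$, primitive or not, of the arc length measures on the associated primitive closed geodesics. The map $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\mapsto[c,d-a,-b]$ is a bijection from the matrices of trace $t$ to the forms of discriminant $t^2-4$. Hence $\nu_{t^2-4}$ has mass $\psi(t)$, and it lifts to the measure $dA_t\,dv/v$ on $G$.

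The functions of mean zero in $L^2(\Gamma\bsl G)$ decompose into cuspidal representations $\pi$ of $\PGL_2(\R)$, which we take to be Hecke eigenspaces, and an integral of unitary Eisenstein series. We write $\int d\pi$ for the sum and integral together. Let $r_\pi$ be the weight if $\pi$ is holomorphic, and otherwise one plus the absolute value of the spectral parameter. The Casimir operator $\mathcal C$ acts on $\pi$ by a real scalar $c_\pi$ with $1+|c_\pi|\asymp r_\pi^2$. For a smooth vector $\varphi$, put
\[I(\varphi):=\int_{\R^\times}\langle\ba(v)\varphi,\varphi\rangle\frac{dv}{|v|}.\]
All the $\pi$ are tempered, so this integral converges and is nonnegative.

\begin{lemma}\label{Lperiod}
There are numbers $b_\pi\geq0$, depending on $D$, such that $|\nu_D(\varphi)|^2\leq b_\pi I(\varphi)$ for all smooth $\varphi\in\pi$, and
\[\int_{r_\pi\leq U}b_\pi\,d\pi\ll D^{5/6+\epsilon}U^{2+\epsilon}.\qquad(U\geq1)\]
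\end{lemma}

\begin{proof}
Suppose first that $D=d$ is fundamental. For cuspidal $\pi$, Waldspurger's formula \cite[Proposition 7]{W} gives
\begin{equation}\label{wald}
|\nu_d(\varphi)|^2\ll d^{1/2+\epsilon}\,\frac{L(\frac12,\pi)L(\frac12,\pi\otimes\chi_d)}{L(1,\mathrm{Ad}\,\pi)}\,I(\varphi),
\end{equation}
where the $L$-functions have no archimedean factors and the constant does not depend on $\pi$. Indeed, $\nu_d$ is $2\sqrt d\,L(1,\chi_d)$ times the projection of the Haar probability measure on the adelic torus orbit attached to the maximal order of $\mathbb Q(\sqrt d)$. The formula expresses the squared period for this probability measure as an absolute constant times the quotient in \eqref{wald}, divided by $L(1,\chi_d)^2$, times a product of normalized local integrals of matrix coefficients. The archimedean integral is $I(\varphi)$, and the factors at $p\nmid d$ equal $1$. The factor at $p\mid d$ is $O(|d|_p^{1/2})$, because the units have index two in the local torus. (See \cite{LRS} for a classical treatment of these periods.) We also have $L(1,\mathrm{Ad}\,\pi)\gg r_\pi^{-\epsilon}$ by \cite{HL}.

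Next, let $\varphi$ be the Eisenstein series attached to a section $\varphi_s$ of the induced representation. Unfolding, and continuing analytically to $\mathrm{Re}\,s=1/2$, gives Hecke's formula
\[\nu_d(\varphi)=d^{s/2}\,\frac{\zeta(s)L(s,\chi_d)}{\zeta(2s)}\int_{\R^\times}\varphi_s(g_*\ba(v))\frac{dv}{|v|},\]
where $g_*\in G$ is fixed, with $g_*0=1$ and $g_*\infty=0$. On that line, the map $\varphi_s\mapsto\varphi_s(g_*\ba(\cdot))$ is a fixed multiple of an isometry into $L^2(\R^\times)$. So the squared modulus of the last integral is a fixed multiple of $I(\varphi)$. Thus \eqref{wald} holds with $|\zeta(s)L(s,\chi_d)/\zeta(2s)|^2$ in place of the quotient of $L$-values.

The central values are nonnegative, and they satisfy the cubic moment bound
\[\sum_{\substack{\pi\text{ cuspidal}\\r_\pi\leq U}}L(\tfrac12,\pi\otimes\chi_d)^3+\int_{-U}^U|L(\tfrac12+ir,\chi_d)|^6\,dr\ll(dU^2)^{1+\epsilon},\]
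which also holds for $d=1$. This is Young's hybrid form \cite[Theorem 1.1]{Y} of the theorem of Conrey and Iwaniec \cite{CI}, extended to even $d$ by Andersen and Duke \cite[Appendix A]{AD}. H\"older's inequality with exponents $3,3,3$ and Weyl's law now give the lemma, with $d^{1/2+1/3}=d^{5/6}$.

For general $D$, let $T_p$ be the sum over the $p+1$ sublattices of index $p$. Consider a form of discriminant $p^2D$, and count the superlattices of index $p$ on which it is integral. There is one if $p$ does not divide the form, there are $1+(\frac Dp)$ if $p$ divides it exactly once, and there are $p+1$ otherwise. Hence
\[\nu_D\circ T_p=\nu_{p^2D}+\Big(\frac Dp\Big)\nu_D+p\,\nu_{D/p^2},\]
where the last term is omitted if $D/p^2$ is not a discriminant. As $T_p$ acts on $\pi$ by $p^{1/2}\lambda_\pi(p)$, it follows for $D=dn^2$ with $d$ fundamental that
\[\nu_D(\varphi)=\nu_d(\varphi)\sum_{m\mid n}\mu(m)\chi_d(m)(n/m)^{1/2}\lambda_\pi(n/m),\]
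where $\mu$ is the M\"obius function. The classical bound $\lambda_\pi(n)\ll n^{1/4+\epsilon}$ shows that the sum is $O(n^{3/4+\epsilon})$. Since $n^{3/2}d^{5/6}\leq D^{5/6}$, the lemma follows.
\end{proof}

\subsection{A single length}\label{ssec:single}

\begin{proposition}\label{Psingle}
For all bumps $\Phi$ with $K_1K_2Y\leq t$, we have $E_t(\Phi)\ll Y^{1/2}t^{5/6+\epsilon}$.
\end{proposition}

\begin{proof}
Put $R^2=K_1K_2$ and $D=t^2-4$. With $g$ and $\phi$ as in \eqref{bump}, define a function $\tilde\Phi$ on $G$ by
\[\tilde\Phi\Big(g\begin{pmatrix}1&p\\p'&1\end{pmatrix}\ba(v)\Big)=c\,\phi(K_1p,K_2p')\beta(v),\qquad c^{-1}=\int_0^\infty\beta(v)\frac{dv}{v},\]
extended by zero. Let $\varphi(g')=\sum_{\gamma\in\Gamma}\tilde\Phi(\gamma g')$. Then $\nu_D(\varphi)=A_t(\Phi)$ and $\int\varphi=\tmu(\Phi)$. Hence $E_t(\Phi)=\nu_D(\varphi^0)$, where $\varphi^0$ is $\varphi$ minus its mean.

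Up to normalization, $\mathcal C=X_0^2+\frac12(X_+X_-+X_-X_+)$, where $X_0=v\partial_v$ and $X_\pm$ generate right translation by the two unipotent subgroups. Each of these subgroups fixes one endpoint of a geodesic. So one of $X_\pm$ involves only $\partial_p$ and $\partial_v$, and the other only $\partial_{p'}$ and $\partial_v$. It follows that $\mathcal C\tilde\Phi\ll K_1K_2=R^2$, however unequal $K_1$ and $K_2$ may be.

The support of $\tilde\Phi$ has measure $O(R^{-2})$. It lies within bounded distance of $g$, and $gi$ has height $O(Y)$ in the fundamental domain. So each $\Gamma$-orbit meets it $O(Y)$ times. Therefore
\[\|\varphi^0\|_2^2+R^{-4}\|\mathcal C\varphi\|_2^2\ll YR^{-2},\]
and every fixed Sobolev norm of $\varphi$ is $t^{O(1)}$.

For smooth $\varphi_1$ of mean zero, $|\langle\ba(v)\varphi_1,\varphi_1\rangle|$ is at most $\|\varphi_1\|_2^2$. By exponential mixing \cite{Ra}, it is also $\ll\min(|v|,|v|^{-1})^\delta$ times the square of a fixed Sobolev norm of $\varphi_1$, for some absolute $\delta>0$. Use the first bound when $|\log|v||$ is below a large multiple of $\log t$, and the second otherwise. Writing $\varphi_\pi$ for the spectral components of $\varphi^0$, we obtain
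\[\int\Big(1+\frac{c_\pi^2}{R^4}\Big)I(\varphi_\pi)\,d\pi=I(\varphi^0)+R^{-4}I(\mathcal C\varphi)\ll YR^{-2}\log t.\]
On the other hand, Lemma \ref{Lperiod} and dyadic summation give
\[\int\Big(1+\frac{c_\pi^2}{R^4}\Big)^{-1}b_\pi\,d\pi\ll D^{5/6+\epsilon}R^{2+\epsilon}.\]
The spectral expansion of $\varphi^0$ converges uniformly on the compact support of $\nu_D$. Hence $|\nu_D(\varphi^0)|\leq\int(b_\pi I(\varphi_\pi))^{1/2}d\pi$, and the Cauchy--Schwarz inequality gives $|E_t(\Phi)|^2\ll Yt^{5/3+\epsilon}$.
\end{proof}

Lemma \ref{Lreduce} with $Z=t$, together with \eqref{trivial}, now gives \eqref{goalsingle}. This proves \eqref{mainsingle}.

\subsection{The estimate for every $T$}\label{ssec:end}
Let $1\leq H\leq N$. By \eqref{goalsingle}, for $N\leq X\leq N+H$ we have
\[\Big\|\sum_{t\leq N}E_t\Big\|\leq\Big\|\sum_{t\leq X}E_t\Big\|+O(HN^{5/6+\epsilon}).\]
Averaging over $X$ and applying \eqref{goalMS} gives
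\[\Big\|\sum_{t\leq N}E_t\Big\|\ll N^{3/2+\epsilon}H^{-1/2}+HN^{5/6+\epsilon}.\]
With $H=N^{4/9}$, the right side is $O(N^{23/18+\epsilon})$. Taking $N=2\cosh(T/2)$ and removing the points with $\ell(\omega)<\ell_t$ as in Section \ref{ssec:matrices}, we obtain \eqref{mainpoint}. This completes the proof of Theorem \ref{T2}, and hence of Theorem \ref{T1}.

\begin{thebibliography}{99}

\bibitem{AR} A. Acosta Reche, \emph{On the prime geodesic theorem}, preprint (2026), arXiv:2610.01998.

\bibitem{AD} N. Andersen and W. Duke, \emph{Modular invariants for real quadratic fields and Kloosterman sums}, Algebra Number Theory \textbf{14} (2020), 1537--1575.

\bibitem{BFR} O. Balkanova, D. Frolenkov, and M. S. Risager, \emph{Prime geodesics and averages of the Zagier $L$-series}, Math. Proc. Cambridge Philos. Soc. \textbf{172} (2022), 705--728.

\bibitem{BRS} V. Blomer, M. S. Risager, and I. E. Shparlinski, \emph{Triple sums of Kloosterman sums and the discrepancy of modular inverses}, J. Lond. Math. Soc. (2) \textbf{112} (2025), e70291.

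\bibitem{Bo} F. P. Boca, \emph{Products of matrices $\left[\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right]$ and $\left[\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right]$ and the distribution of reduced quadratic irrationals}, J. Reine Angew. Math. \textbf{606} (2007), 149--165.

\bibitem{CI} J. B. Conrey and H. Iwaniec, \emph{The cubic moment of central values of automorphic $L$-functions}, Ann. of Math. (2) \textbf{151} (2000), 1175--1216.

\bibitem{Du} W. Duke, \emph{Hyperbolic distribution problems and half-integral weight Maass forms}, Invent. Math. \textbf{92} (1988), 73--90.

\bibitem{Ga} P. X. Gallagher, \emph{A large sieve density estimate near $\sigma=1$}, Invent. Math. \textbf{11} (1970), 329--339.

\bibitem{H} B. Heersink, \emph{Distribution of the periodic points of the Farey map}, with an appendix by F. P. Boca, B. Heersink, and C. Merriman, arXiv:1704.08971.

\bibitem{HL} J. Hoffstein and P. Lockhart, \emph{Coefficients of Maass forms and the Siegel zero}, with an appendix by D. Goldfeld, J. Hoffstein, and D. Lieman, Ann. of Math. (2) \textbf{140} (1994), 161--181.

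\bibitem{HR} P. Humphries and M. Radziwi\l\l, \emph{Optimal small scale equidistribution of lattice points on the sphere, Heegner points, and closed geodesics}, Comm. Pure Appl. Math. \textbf{75} (2022), 1936--1996.

\bibitem{Iw} H. Iwaniec, \emph{The spectral growth of automorphic $L$-functions}, J. Reine Angew. Math. \textbf{428} (1992), 139--159.

\bibitem{JPZ} J. Jung, I. Park, and P. Zenz, \emph{Sharp effective equidistribution of closed geodesics in compact hyperbolic surfaces}, preprint (2026), arXiv:2609.27071.

\bibitem{Ju} M. Jutila, \emph{On spectral large sieve inequalities}, Funct. Approx. Comment. Math. \textbf{28} (2000), 7--18.

\bibitem{KOPS} J. Kallies, A. \"Ozl\"uk, M. Peter, and C. Snyder, \emph{On asymptotic properties of a number theoretic function arising out of a spin chain model in statistical mechanics}, Comm. Math. Phys. \textbf{222} (2001), 9--43.

\bibitem{Ke} D. Kelmer, \emph{Quadratic irrationals and linking numbers of modular knots}, J. Mod. Dyn. \textbf{6} (2012), 539--561.

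\bibitem{Ku} N. V. Kuznetsov, \emph{The Petersson conjecture for cusp forms of weight zero and the Linnik conjecture. Sums of Kloosterman sums}, Mat. Sb. \textbf{111} (1980), 334--383.

\bibitem{LRS} W. Luo, Z. Rudnick, and P. Sarnak, \emph{The variance of arithmetic measures associated to closed geodesics on the modular surface}, J. Mod. Dyn. \textbf{3} (2009), 271--309.

\bibitem{LS} W. Luo and P. Sarnak, \emph{Quantum ergodicity of eigenfunctions on $\PSL_2(\Z)\bsl\mathbb H^2$}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{81} (1995), 207--237.

\bibitem{Mo} Y. Motohashi, \emph{Spectral theory of the Riemann zeta-function}, Cambridge Tracts in Mathematics 127, Cambridge University Press, 1997.

\bibitem{P} M. Pollicott, \emph{Distribution of closed geodesics on the modular surface and quadratic irrationals}, Bull. Soc. Math. France \textbf{114} (1986), 431--446.

\bibitem{Ra} M. Ratner, \emph{The rate of mixing for geodesic and horocycle flows}, Ergodic Theory Dynam. Systems \textbf{7} (1987), 267--288.

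\bibitem{SY} K. Soundararajan and M. P. Young, \emph{The prime geodesic theorem}, J. Reine Angew. Math. \textbf{676} (2013), 105--120.

\bibitem{U} A. V. Ustinov, \emph{Spin chains and Arnold's problem on the Gauss--Kuz'min statistics for quadratic irrationals}, Sb. Math. \textbf{204} (2013), 762--779.

\bibitem{W} J.-L. Waldspurger, \emph{Sur les valeurs de certaines fonctions $L$ automorphes en leur centre de sym\'etrie}, Compositio Math. \textbf{54} (1985), 173--242.

\bibitem{Y} M. P. Young, \emph{Weyl-type hybrid subconvexity bounds for twisted $L$-functions and Heegner points on shrinking sets}, J. Eur. Math. Soc. \textbf{19} (2017), 1545--1576.

\end{thebibliography}

\end{document}
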